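# Exact profiles and dwell times of transmission eigenchannels from diffusion to localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy density of transmission eigenchannels inside a random waveguide is calculated in the Dorokhov–Mello–Pereyra–Kumar (DMPK) model. When time-reversal symmetry is broken, we obtain the exact average profile for every transmission eigenvalue, number of channels and sample length. For perfect transmission in a thick waveguide, this gives the full crossover from the known diffusive sine profile to localization. With or without time-reversal symmetry, the average dwell time of a perfectly transmitting eigenchannel is shown to be fixed by the density of transmission eigenvalues at unity, and its normalized profile becomes Gaussian in long samples.

## 1. Introduction

An opaque sample reflects most incident waves, yet a few specially shaped waves pass through it almost without loss. These waves are the open eigenchannels of the transmission matrix $t$. In a waveguide with $N$ channels, the statistics of the eigenvalues $\tau_n$ of $tt^\dagger$ are described by the scaling theory of Dorokhov and of Mello, Pereyra and Kumar [1–3]. Beenakker and Rejaei [4] found their joint distribution for broken time-reversal symmetry. Frahm [5] obtained the correlation functions, and Wang and Wolfs [6] recently established their asymptotics.

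Less is known about the wave inside the sample. Choi *et al.* [7] and Gérardin *et al.* [8] found that open eigenchannels store an enhanced energy, which Davy *et al.* [9] related to the dwell time and the density of states. Davy *et al.* [10] then proposed an expression for the average profile $W_\tau(x)$ of eigenchannels with transmission $\tau$, as reviewed by Shi, Davy and Genack [11]. It is built from a return probability, which is parabolic for diffusive waves, and a factor containing a function fitted to simulations. Ojambati *et al.* [12] described open channels instead by the lowest diffusion mode.

Gaspard and Goetschy [13] have now derived the diffusive profile from a matrix transport equation. In a waveguide of length $L$ and average transmission $\bar T\ll1$, their result is

$$
W_\tau(x)=\frac{2\tau}{\pi\bar T}\cosh\!\big[2(1-s)\,\mathrm{arcosh}\,\tau^{-1/2}\big]\sin\pi s,\qquad s=x/L. \tag{1}
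$$

This holds when $L$ is far below the localization length $\xi$, and they leave the extension to localized waves open. Localization has been included in calculations of the intensity for unshaped illumination [14,15]. To our knowledge, the profiles of localized eigenchannels have been obtained only from simulations and phenomenological arguments.

In this paper, we calculate the profiles at all lengths. In Section 2, we derive an equation of first order in the depth. In Section 3, we solve it for broken time-reversal symmetry and obtain our main result, Eq. (9). The crossover to localization is discussed in Section 4. In Section 5, we find the dwell time and the localized profile at perfect transmission in both symmetry classes. Section 6 summarizes the results and their scope.

## 2. Evolution of the energy density with depth

We consider a lossless waveguide with ideal leads whose $N$ modes have a common speed $v_0$. The index $\beta$ is 1 with time-reversal symmetry and 2 without it. Lengths are measured in units of

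$$
\xi=\kappa\ell,\qquad \kappa=(\beta N+2-\beta)/2,
$$

where $\ell$ is the DMPK mean free path. For $\beta=2$, this gives $\xi=N\ell$.

Let $\psi(x)$ be the vector of $N$ forward and $N$ backward flux amplitudes. We measure the distance $z=L-x$ from the output and write $\psi(x)=M(z)\psi(L)$. The DMPK model is the Itô equation [3,16]

$$
dM=dH\,M+\frac\kappa2M\,dz,\qquad dH=\begin{pmatrix}0&d\eta\\ d\eta^\dagger&0\end{pmatrix},\qquad M(0)=1. \tag{2}
$$

Here $\eta$ is a complex Brownian matrix, symmetric for $\beta=1$, with

$$
d\eta_{ab}\,d\eta_{cd}^*=\big[\tfrac\beta2\delta_{ac}\delta_{bd}+(1-\tfrac\beta2)\delta_{ad}\delta_{bc}\big]dz .
$$

Forward scattering is omitted because it does not change the statistics of $Q=M^\dagger M$. Flux conservation reads $M^\dagger\Sigma M=\Sigma$, with $\Sigma=\mathrm{diag}(1_N,-1_N)$. It follows that

$$
\Sigma Q\Sigma=Q^{-1},\qquad dQ=2M^\dagger dH\,M+2\kappa Q\,dz .
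$$

The matrix $C=(Q+Q^{-1})/2$ is the block-diagonal part of $Q$. At $z=L$ its upper block is $2(tt^\dagger)^{-1}-1$, with eigenvalues $\lambda_n=2/\tau_n-1$ and eigenvectors $\mathbf u_n$. For unit incident flux, the $n$th eigenchannel has $\psi(L)=(\sqrt{\tau_n}\,\mathbf u_n,0)$. Its energy density, normalized as in Refs. [10,11], is

$$
W_n(x)=|\psi(x)|^2=\tau_n\mathbf u_n^\dagger Q_{11}(z)\mathbf u_n .
$$

Writing $\mathbb E$ for the ensemble average, the average profile at $\tau=2/(1+\lambda)$ is

$$
W_\tau(x)=\tau\frac{w(\lambda,z)}{\rho(\lambda)},\qquad 
\rho=\mathbb E\sum_n\delta(\lambda-\lambda_n),\qquad 
w=\mathbb E\sum_n\delta(\lambda-\lambda_n)\frac{W_n}{\tau_n}. \tag{3}
$$

The process $Q(z)$ is Brownian motion on a symmetric space, and its heat kernel is smooth and positive with Gaussian decay. The joint density of the $\lambda_n$, with or without the weight $W_n$, is therefore $\prod_{i<j}|\lambda_i-\lambda_j|^\beta$ times a continuous function that decays faster than any power, uniformly in $z$. In particular, $\rho(1)>0$ and Eq. (3) extends continuously to $\tau=1$.

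For a matrix function $F(Q)$, we define

$$
\langle F\rangle=\tfrac12\,\mathbb E\,\mathrm{Tr}\,[Q(z)F(Q(L))].
$$

Equation (2) is invariant in law under exchange of the two blocks. For any function $g$ and any symmetric function $Z$ of the $\lambda_n$, we thus have

$$
\langle Zg(C)\rangle=\mathbb E\,Z\sum_n g(\lambda_n)W_n/\tau_n. \tag{4}
$$

For a scalar function $\phi$ with $d\phi=\mathrm{Tr}(G\,dQ)$, we introduce the matrix

$$
D\phi=GQ-\Sigma QG\Sigma .
$$

For $\beta=1$, we use a basis in which $M$ is real and $\Sigma^T=-\Sigma$, and we take $G$ symmetric. On matrix functions, $D$ acts as $(DF)_{ac}=\sum_bD_{ab}F_{bc}$. For smooth $F$ that grows at most polynomially together with its derivatives, we find

$$
\partial_y\langle F\rangle=\langle\mathcal AF\rangle,\qquad \mathcal A=\kappa+D,\qquad y=2z. \tag{5}
$$

To prove this, we first note that the covariance of $\eta$ gives $dH\,\mathrm{Tr}(K\,dH)=\frac12(K-\Sigma K\Sigma)dz$ for $K=MGM^\dagger$. Hence

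$$
dQ\,d\phi=2(QGQ-\Sigma G\Sigma)\,dz=2Q\,D\phi\,dz .
$$

The conditional average $\bar F(z,Q)=\mathbb E[F(Q(L))\,|\,Q(z)=Q]$ is a martingale along $Q(z)$. Itô's formula then yields

$$
\partial_z\,\mathbb E\,\mathrm{Tr}(Q\bar F)=2\,\mathbb E\,\mathrm{Tr}(Q\,\mathcal A\bar F).
$$

It remains to show that $D$ commutes with the conditional average. A generator $\Xi$ of the transfer matrix group obeys $\Xi^\dagger=-\Sigma\Xi\Sigma$, so that

$$
\partial_\epsilon\,\phi(e^{\epsilon\Xi^\dagger}Qe^{\epsilon\Xi})\big|_{\epsilon=0}=\mathrm{Tr}(\Xi\,D\phi).
$$

The matrix $D\phi$ lies in the complexified Lie algebra, on which the trace form is nondegenerate. Each $D_{ab}$ is therefore a constant linear combination of these derivatives. They commute with the conditional average because Eq. (2) is invariant under $M\to Me^{\epsilon\Xi}$. This proves Eq. (5).

We will apply $\mathcal A$ to the commuting matrices

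$$
X_u=(C+u)^{-1},\qquad Y_u=(u+Q^{-1})X_u,\qquad u\notin(-\infty,-1].
$$

Set $u=(a+a^{-1})/2$, $b=(a-a^{-1})/2$ and $R=(Q+a)^{-1}$. From $(Q+a)(Q^{-1}+a)=2a(C+u)$, we have

$$
2aR=Y_u+bX_u,\qquad QR+\Sigma QR\Sigma=1-bX_u,\qquad QR-\Sigma QR\Sigma=1-Y_u. \tag{6}
$$

Also, $\mathrm{Tr}(R\Sigma)=0$, because $\Sigma$ exchanges eigenspaces of $Q$ with reciprocal eigenvalues. Inserting $dR=-R\,dQ\,R$ into the definition of $D$ gives

$$
DR=-\big[\tfrac\beta2\mathrm{Tr}(QR)+(1-\tfrac\beta2)(QR+\Sigma QR\Sigma)\big]R=(b\gamma_u-\kappa)R,
$$

where $\gamma_u=\frac\beta2\sum_n(\lambda_n+u)^{-1}+(1-\frac\beta2)X_u$. The parts that are even and odd under $a\to1/a$ are

$$
\mathcal AY_u=(u^2-1)\gamma_uX_u,\qquad \mathcal AX_u=\gamma_uY_u. \tag{7}
$$

Finally, $\det(Q+a)=(2a)^N\prod_n(\lambda_n+u)$, and its logarithm has gradient $G=R$. Equation (6) then gives

$$
D\ln\prod_n(\lambda_n+u)=1-Y_u. \tag{8}
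$$

## 3. Profiles of the transmission eigenchannels

In this section and the next, $\beta=2$. Let $P_\nu$ be the Legendre function and $\mathcal P_k=P_{-1/2+ik}$. For $m=0,\dots,N-1$ and $k>0$, we set $A=m(m+1)$, $B=-k^2-\frac14$ and

$$
d\mu_m(k)=k\tanh(\pi k)\,e^{(B-A)L}\prod_{j=0,\;j\ne m}^{N-1}\frac{B-j(j+1)}{A-j(j+1)}\;dk,
$$

$$
\chi(y)=\frac1{2\pi i}\oint\frac{e^{\zeta y}\,d\zeta}{(\zeta^2+\zeta-A)(\zeta^2-\zeta-B)} .
$$

The contour encloses the poles $m$, $-m-1$ and $\frac12\pm ik$, so $\chi$ is a sum of four exponentials. For every $N\ge1$, $L>0$, $0<\tau\le1$ and $0\le x\le L$, we find

$$
\boxed{\,W_\tau(x)=\frac{\tau}{\rho(\lambda)}\sum_{m=0}^{N-1}\int_0^\infty\! d\mu_m\,(N+\partial_y)\Big[P_m\mathcal P_k\,\chi''(y)-(\lambda^2-1)P_m'\mathcal P_k'\,\chi(y)\Big].} \tag{9}
$$

Here $y=2(L-x)$, the Legendre functions are evaluated at $\lambda=2/\tau-1$, and $\rho=\sum_m\int d\mu_m\,P_m\mathcal P_k$ is the known eigenvalue density [5].

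The derivation uses the ratio

$$
Z=\prod_n\frac{\lambda_n+u}{\lambda_n+v},
$$

which Brouwer and Frahm and Rejaei [17] employed for the statistics of the eigenvalues. We first close Eq. (5) on four averages containing $Z$, then find their initial values, and finally solve the resulting system.

Let $\Delta=u-v$, $U=u^2-1$ and $V=v^2-1$. We have $1-Y_u=\frac12(Q-Q^{-1})X_u$ and $\frac14(Q-Q^{-1})^2=C^2-1$. Partial fractions in $C$ then give

$$
\begin{aligned}
(Y_v-Y_u)X_u&=\partial_uY_u-(Y_u-Y_v)/\Delta,\\
(Y_v-Y_u)Y_u&=Y_v-Y_u+\partial_u(UX_u)-(UX_u-VX_v)/\Delta,
\end{aligned}
$$

and the same identities with $u$ and $v$ exchanged. Equation (8) implies $\mathcal A(ZF)=Z\mathcal AF+Z(Y_v-Y_u)F$. For $\beta=2$, we also have $Z\gamma_u=\partial_uZ$ and $Z\gamma_v=-\partial_vZ$. By Eqs. (5) and (7), the vector

$$
\Psi=(\alpha,\tilde\alpha,q,\tilde q)=\big(\langle ZY_u\rangle,\langle ZY_v\rangle,\langle ZX_u\rangle,\langle ZX_v\rangle\big)
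$$

therefore obeys a closed system $\partial_y\Psi=\mathcal K\Psi$:

$$
\begin{aligned}
\partial_y\alpha&=\tilde\alpha-\alpha+\partial_u(Uq)-(Uq-V\tilde q)/\Delta,\\
\partial_y\tilde\alpha&=\tilde\alpha-\alpha-\partial_v(V\tilde q)+(Uq-V\tilde q)/\Delta,\\
\partial_yq&=\partial_u\alpha-(\alpha-\tilde\alpha)/\Delta,\\
\partial_y\tilde q&=-\partial_v\tilde\alpha+(\alpha-\tilde\alpha)/\Delta .
\end{aligned} \tag{10}
$$

The number of channels enters only through the initial value. With $\mathcal Z=\mathbb EZ$, the relations $Q(0)=1$ and $\mathrm{Tr}\,Y_u=2N$ give

$$
\Psi(0)=(N\mathcal Z,\,N\mathcal Z,\,\partial_u\mathcal Z,\,-\partial_v\mathcal Z)=(N+\mathcal K)(\mathcal Z,\mathcal Z,0,0). \tag{11}
$$

To evaluate $\mathcal Z$, we use the result of Beenakker and Rejaei [4,6]. The joint density of the $\lambda_n$ is proportional to

$$
\prod_{i<j}(\lambda_j-\lambda_i)\;\det\Big[\int_0^\infty k^{2j-1}\tanh(\pi k)\,e^{-k^2L}\,\mathcal P_k(\lambda_n)\,dk\Big]_{j,n=1}^N .
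$$

Following Frahm [5], we rewrite this as $\det[P_m(\lambda_n)]\det[\varphi_m(\lambda_n)]/N!$, with $\varphi_m=\int d\mu_m\mathcal P_k$. These functions obey $\int_1^\infty P_j\varphi_m\,d\lambda=\delta_{jm}$. Indeed, $\int_0^\infty k\tanh(\pi k)e^{BL}\mathcal P_k\,dk$ is the heat kernel of $\partial_\lambda(\lambda^2-1)\partial_\lambda$ started at $\lambda=1$. Integration against $P_j$ therefore replaces $B$ by $j(j+1)$ in the exponential and in the product in $d\mu_m$.

It follows that $\mathcal Z$ is the determinant of the following map on polynomials $f$ of degree less than $N$:

$$
f\mapsto\sum_mP_m\int_1^\infty\varphi_m\,f\,\frac{\lambda+u}{\lambda+v}\,d\lambda=(1+\Delta\mathcal T)f+\Delta\,f(-v)\,f_0 .
$$

Here $\mathcal Tf=[f(\lambda)-f(-v)]/(\lambda+v)$ and $f_0=\sum_mP_m\int\varphi_m\,d\lambda/(\lambda+v)$. The map $\mathcal T$ is nilpotent, and $(1+\Delta\mathcal T)f$ takes the value $f(-v)$ at $-u$. The determinant of this rank-one perturbation is thus $1+\Delta f_0(-u)$, an instance of a standard identity for biorthogonal ensembles [18]. Mehler's integral [19],

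$$
\int_1^\infty\frac{\mathcal P_k(\lambda)}{\lambda+v}\,d\lambda=\frac{\pi\,\mathcal P_k(v)}{\cosh\pi k}, \tag{12}
$$

now gives

$$
\mathcal Z=1+\sum_m\int d\mu_m\,\frac{(-1)^m\pi}{\cosh\pi k}\;\Delta\,P_m(u)\,\mathcal P_k(v). \tag{13}
$$

The constant term is annihilated by $\mathcal K$. Each of the other terms generates an invariant space of dimension at most four. To see this, put $f=P_m(u)$ and $g=\mathcal P_k(v)$, so that $(Uf')'=Af$ and $(Vg')'=Bg$. Starting from $\Psi_0=(\Delta fg,\Delta fg,0,0)$, the iterates $\Psi_n=\mathcal K^n\Psi_0$ are

$$
\begin{aligned}
\Psi_1&=(0,0,q_1,\tilde q_1),\\
\Psi_2&=\big((A+1)\Delta fg+\Omega,\;(B+1)\Delta fg+\Omega,\;0,\;0\big),\\
\Psi_3&=(B-A)\Psi_0+(0,0,q_3,\tilde q_3),
\end{aligned}
$$

where $\Omega=Uf'g-Vfg'$ and

$$
\begin{aligned}
q_1&=fg+\Delta f'g,&q_3&=(A+1)q_1+Bfg-Vf'g',\\
\tilde q_1&=fg-\Delta fg',&\tilde q_3&=(B+1)\tilde q_1+Afg-Uf'g' .
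\end{aligned}
$$

For the next step, we use

$$
(Uq_3-V\tilde q_3)/\Delta=(A+B+1)(u+v)fg+(A+1)Uf'g+(B+1)Vfg'
$$

and obtain

$$
\Psi_4=(A+B+1)\Psi_2+(B-A)\Psi_1-AB\,\Psi_0. \tag{14}
$$

The characteristic polynomial of this recurrence is the denominator in the definition of $\chi$. The derivatives of $\chi$ at $y=0$, of orders zero to five, are $0,0,0,1,0,A+B+1$. At $u=v$, the $q$ components of $\Psi_0,\dots,\Psi_3$ are $0$, $fg$, $0$ and $(A+B+1)fg-Vf'g'$. Comparing these values shows that the $q$ component of $e^{y\mathcal K}\Psi_0$ at $u=v$ is

$$
fg\,\chi''(y)-Vf'g'\,\chi(y). \tag{15}
$$

Superposing the functions $(N+\partial_y)e^{y\mathcal K}\Psi_0$ with the weights in Eq. (13) gives a solution of Eqs. (10) and (11). It is entire in $y$, because $e^{-k^2L}$ dominates the other factors, which grow at most exponentially in $k$.

We must verify that this solution is the ensemble average. For $u$ and $v$ in two disjoint closed discs in the right half-plane, the four matrices defining $\Psi$ are bounded uniformly in $Q$. The average $\Psi$ is then holomorphic in $u,v$ and bounded for $0\le y\le2L$. Since $\mathcal K$ is of first order, Cauchy's estimates give $|\partial_y^n\Psi|=|\mathcal K^n\Psi|\le c^{n+1}n!$ on smaller discs, for some constant $c$. Thus $\Psi$ is analytic in $y$ and has the same Taylor series as the constructed solution. The two coincide, and the equality extends analytically to all $u,v\notin(-\infty,-1]$.

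At $u=v$ we have $Z=1$, and Eq. (4) gives $q=\int_1^\infty w\,d\lambda/(\lambda+v)$. The density $w$ is read from the discontinuity across $v=-\lambda$. By Eq. (12) and the parity of $P_m$, taking this discontinuity removes the factor $(-1)^m\pi/\cosh\pi k$ and replaces $v$ by $\lambda$ in Eq. (15). This proves Eq. (9).

Setting $y=0$ in Eq. (9) and in its derivative gives $w=\rho$ and $\partial_yw=N\rho$. The profile therefore ends at $W_\tau(L)=\tau$ with slope $-2\tau/\ell$, whatever the degree of localization.

## 4. Crossover from diffusive to localized waves

The profile at perfect transmission takes a simple form in a thick waveguide. As $N\to\infty$ at fixed $L/\xi$, we find

$$
\frac\ell L\,W_{\tau=1}(x)\longrightarrow-2\,\frac{J'(s)+J'(1-s)}{J''(1)}, \tag{16}
$$

where

$$
J(s)=\int_0^se^{L(1-s)(2\sigma-s)}\sin(\pi\sigma)\,\Theta(s-\sigma)\,d\sigma,
$$

$$
\Theta(\sigma)=\sum_{m\ge0}(-1)^me^{-\pi^2m(m+1)/L}\sin[(2m+1)\pi\sigma].
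$$

To derive this, we write the product in $d\mu_m$ as

$$
\frac{(-1)^m(2m+1)}{\pi(A-B)}\cdot\frac{\Gamma(N+\frac12)^2}{(N-1-m)!\,(N+m)!}\cdot\prod_{j=0}^{N-1}\Big[1+\frac{k^2}{(j+\frac12)^2}\Big].
$$

The second factor tends to 1 and the third to $\cosh\pi k$, and each is bounded by its limit. We may therefore let $N\to\infty$ term by term in $\rho$, in $w/N$ and in the derivatives of $w/N$ with respect to $y$.

With $\nu=\frac12+ik$ and $j=m$ or $-m-1$, the residues of $\chi''$ are simplified by

$$
\frac{2m+1}{(A-B)(\nu^2+\nu-A)}=\frac1{\nu^2-m^2}-\frac1{\nu^2-(m+1)^2},
$$

$$
\frac{2ik}{(A-B)(j^2-j-B)}=\frac1{j^2-\nu^2}-\frac1{j^2-(1-\nu)^2}.
$$

Using $\sinh\pi k=i\cos\pi\nu$ and combining $k$ with $-k$, we obtain at $\lambda=1$

$$
\frac wN\to\int_{-\infty}^\infty\!\frac{dk}{4\pi}\cos\pi\nu\sum_{j\in\mathbb Z}(-1)^je^{[\nu(\nu-1)-j(j+1)]L}\left[\frac{\nu e^{\nu y}-je^{jy}}{\nu-j}+\frac{\nu e^{\nu y}+je^{jy}}{\nu+j}\right]. \tag{17}
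$$

The second fraction contributes the same as the first with $y$ replaced by $2L-y$. This follows on substituting $\nu\to-\nu$ in its first term and $j\to-j$ in its second. No pole is crossed in restoring the contour, because $\nu/(\nu-j)$ is regular for $|\mathrm{Re}\,\nu|\le\frac12$.

The first fraction is the derivative of $\int_0^ye^{\nu y'}e^{j(y-y')}dy'$. Inside this convolution the integral over $k$ and the sum over $j$ separate. Gaussian integration and Poisson summation give

$$
\int_{-\infty}^\infty\frac{dk}{4\pi}\cos(\pi\nu)\,e^{\nu(\nu-1)L+\nu y}=\frac{e^{[\pi^2-(y-L)^2]/4L}}{4\sqrt{\pi L}}\sin\frac{\pi y}{2L},
$$

$$
\sum_{j\in\mathbb Z}(-1)^je^{-j(j+1)L+jy}=2\sqrt{\frac\pi L}\;e^{[(y-L)^2-\pi^2]/4L}\,\Theta\Big(\frac y{2L}\Big).
$$

The convolution of these two functions is $J(y/2L)$, so that $w/N\to[J'(s)+J'(1-s)]/2L$.

The boundary relation $\partial_yw=N\rho$, together with $J''(0)=0$, gives $\rho(1)\to-J''(1)/4L^2$. This limit is positive. Its spectral representation vanishes as $L\to\infty$, and its derivative with respect to $L$ is a negative multiple of

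$$
\sum_{m\ge0}(-1)^m(2m+1)e^{-m(m+1)L}=\prod_{j\ge1}(1-e^{-2jL})^3>0,
$$

by Jacobi's identity. This proves Eq. (16).

Every term of $J$ is elementary. Keeping the first gives

$$
J(s)=\frac\pi2\,\frac{\cosh h\,\sin\pi s-\pi s\cos(\pi s)\,h^{-1}\sinh h}{\pi^2+L^2(1-s)^2}+O(e^{-2\pi^2/L}),
$$

where $h=Ls(1-s)$. The error estimate holds for bounded $L$ and also applies to the derivatives in $s$. Expanding in $L$ and restoring units, with $\bar s=s(1-s)$, we obtain

$$
W_{\tau=1}(x)=\frac{2L}{\pi\ell}\left\{\sin\pi s+\frac{L^2}{\xi^2}\left[\Big(\frac{\bar s^2}6+\frac{1-3\bar s}{3\pi^2}\Big)\sin\pi s-\frac{\bar s(1-2s)}{3\pi}\cos\pi s\right]+O\Big(\frac{L^4}{\xi^4}\Big)\right\}. \tag{18}
$$

Since $\bar T=\ell/L$ for diffusive waves, the leading term reproduces both the shape and the amplitude of Eq. (1) at $\tau=1$. The next term is the first correction due to localization. It raises the center of the profile by the fraction $(1/96+1/12\pi^2)(L/\xi)^2$.

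In the opposite limit, Eq. (9) simplifies for every transmission eigenvalue. Let $L/\xi\to\infty$ with $N$, $\tau$ and $0<s<1$ fixed, and put $\nu_0=\frac12-s$. Then

$$
W_\tau(x)\simeq\tau\,\frac{P_{\nu_0}(\lambda)}{P_{-1/2}(\lambda)}\;\frac{2L}{\pi\xi}\,\nu_0\cot(\pi\nu_0)\prod_{j=2}^N\frac{j^2-\nu_0^2}{(j-\frac12)^2}\;\exp\frac{x(L-x)}{L\xi}, \tag{19}
$$

in the sense that the ratio of the two sides tends to one.

To show this, we return to units of $\xi$. All terms of $w$ with $m\ge1$ are $O(e^{-L/4})$, because $2z\,\mathrm{Re}\,\zeta\le m(m+1)L$ at each pole. The same bound holds for the real poles at $m=0$. With $c_N=1/[N!\,(N-1)!]$, the two remaining poles contribute

$$
\frac{c_N}2\int_{-\infty}^\infty dk\;\nu\cot(\pi\nu)\prod_{j=2}^N(j^2-\nu^2)\,P_{-\nu}(\lambda)\,e^{L(\nu^2+2\nu\nu_0)} .
$$

The integrand is analytic for $|\mathrm{Re}\,\nu|<1$. We move the contour to the saddle at $\nu=-\nu_0$, where the Gaussian integral gives $\sqrt{\pi/L}\,e^{-L\nu_0^2}$. This dominates the neglected terms since $|\nu_0|<\frac12$. The eigenvalue density is dominated by $m=0$ and small $k$:

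$$
\rho\simeq\frac{c_N}4\Big(\frac\pi L\Big)^{3/2}e^{-L/4}\,P_{-1/2}(\lambda)\prod_{j=2}^N(j-\tfrac12)^2 .
$$

The ratio $\tau w/\rho$ is Eq. (19).

The factor $W_\tau/W_{\tau=1}$ introduced in Ref. [10] thus approaches $\tau P_{1/2-s}(\lambda)/P_{-1/2}(\lambda)$. This limit is independent of $N$ and differs from the diffusive factor in Eq. (1).

## 5. Dwell time of the perfectly transmitting eigenchannel

We now allow $\beta=1$ as well as $\beta=2$. Let $p(\tau)$ be the probability density of a randomly chosen transmission eigenvalue, so that $Np(1)=2\rho(1)$. The average dwell time at perfect transmission is the stored energy per unit incident flux. For every $N$ and $L$, we find

$$
\boxed{\,t_{\rm dwell}=\frac1{v_0}\int_0^LW_{\tau=1}(x)\,dx=\frac{\xi}{v_0\,p(1)}\,.} \tag{20}
$$

This follows from a more detailed relation. Cut the sample at depth $x$. Let $r_{\rm in}$ and $r_{\rm out}$ be the reflection matrices of the input and output segments, as seen from the cut. Let $n(x)$ be the average number of roots $\omega_j$ of

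$$
\det(r_{\rm out}-\omega\,r_{\rm in}^\dagger)=0
$$

that lie inside the unit circle. Then

$$
\int_0^xW_{\tau=1}(x')\,dx'=\frac{\xi}{p(1)}\,\frac{n(x)}N. \tag{21}
$$

To prove these relations, we combine Eqs. (4), (5) and (7):

$$
\partial_y\langle Y_u\rangle=(u^2-1)\,\mathbb E\sum_n\frac{W_n}{\tau_n}\left[\frac1{(\lambda_n+u)^2}+\frac\beta2\sum_{m\ne n}\frac1{(\lambda_n+u)(\lambda_m+u)}\right].
$$

Let $u=-1+\epsilon$ with $\epsilon\downarrow0$. By the regularity noted after Eq. (3), the first term tends boundedly to $-2w(1,z)$ and the second is $O(\epsilon\ln^2\epsilon)$. On the left, $Y_u\to-2(Q-1)^{-1}$. The eigenvalues of $Y_u$ are bounded in modulus by $1+\sqrt{(\lambda_n+1)/(\lambda_n-1)}$, which is integrable. Integrating from $y=0$, where $\langle Y_u\rangle=N$, we obtain

$$
\mathbb E\,\mathrm{Tr}\big[Q(z)(Q(L)-1)^{-1}\big]=-N+4\int_0^zw(1,z')\,dz'. \tag{22}
$$

At $z=L$ the trace equals $N$, since the eigenvalues of $Q$ occur in reciprocal pairs. Hence $\int_0^Lw(1,z)\,dz=N/2$, which is Eq. (20).

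For $0<z<L$, write $M(L)=M_{\rm in}M(z)$. The matrices $Q_{\rm in}=M_{\rm in}^\dagger M_{\rm in}$ and $Q_{\rm out}=[M(z)M(z)^\dagger]^{-1}$ are independent, and the trace in Eq. (22) equals $\mathrm{Tr}(Q_{\rm in}-Q_{\rm out})^{-1}$.

Each of the two matrices has the form $(1+h)/(1-h)$, with $h$ Hermitian and block off-diagonal. By polar decomposition, $M_{\rm in}$ and $M(z)^{-1}$ are block-diagonal matrices multiplying $1+h_{\rm in}$ and $1+h_{\rm out}$. Requiring that no wave enter a segment from its far end identifies the lower left blocks of $h_{\rm in}$ and $h_{\rm out}$ as $-r_{\rm in}^\dagger$ and $-r_{\rm out}$. Now

$$
(Q_{\rm in}-Q_{\rm out})^{-1}=\tfrac12(1-h_{\rm out})(h_{\rm in}-h_{\rm out})^{-1}(1-h_{\rm in}).
$$

Products of an odd number of off-diagonal matrices are traceless, so

$$
\mathrm{Tr}(Q_{\rm in}-Q_{\rm out})^{-1}=\mathrm{Re}\,\mathrm{Tr}\big[(r_{\rm out}+r_{\rm in}^\dagger)(r_{\rm out}-r_{\rm in}^\dagger)^{-1}\big]=\sum_{j=1}^N\mathrm{Re}\,\frac{\omega_j+1}{\omega_j-1}.
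$$

The distribution of $r_{\rm out}$ is invariant under multiplication by a phase. Averaging over this phase turns each term into $+1$ if $|\omega_j|>1$ and $-1$ if $|\omega_j|<1$. Roots on the circle have probability zero, because $r_{\rm out}$ has a density and rescaling it rescales the roots. The left side of Eq. (22) is therefore $N-2n(x)$, which proves Eq. (21).

This argument does not use Eq. (9), so it provides a check on Section 4. Orthogonality of the sines gives $J(1)=\frac12$, and hence $\int w\,dz/N\to\frac12$ in a thick waveguide of any length, as required.

Equation (21) also determines the localized profile in both symmetry classes. For fixed $N$, $L/\xi\to\infty$ and $x=L/2+c\sqrt{L\xi/2}$, we find

$$
\frac{\int_0^xW_{\tau=1}\,dx'}{\int_0^LW_{\tau=1}\,dx'}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^ce^{-c'^2/2}\,dc'. \tag{23}
$$

To prove this, let $\phi_j$ be a unit vector with $r_{\rm out}\phi_j=\omega_jr_{\rm in}^\dagger\phi_j$. Then $|\omega_j|<1$ exactly when

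$$
\phi_j^\dagger(1-r_{\rm out}^\dagger r_{\rm out})\phi_j>\phi_j^\dagger(1-r_{\rm in}r_{\rm in}^\dagger)\phi_j. \tag{24}
$$

Each side lies between $\tau_{\max}|\mathbf e^\dagger\phi_j|^2$ and $\tau_{\max}$. Here $\tau_{\max}$ is the largest transmission eigenvalue of the corresponding segment, and $\mathbf e$ is the leading eigenvector of the matrix in parentheses.

The overlaps $|\mathbf e^\dagger\phi_j|$ do not become small as $L$ grows. Each of $r_{\rm out}$ and $r_{\rm in}^\dagger$ has the form $K_1\,\mathrm{diag}(\sqrt{1-\tau_n})\,K_2$. The factors are Haar unitary and independent of the $\tau_n$. They are mutually independent for $\beta=2$, and $K_2=K_1^T$ for $\beta=1$ [3]. As the $\tau_n$ tend to zero, the $\omega_j$ approach the eigenvalues of a circular ensemble. These are almost surely simple, so the $\phi_j$ converge up to phases. The substitution $(K_1,K_2)\to(K_1O^T,OK_2)$, with $O$ Haar orthogonal, preserves the distribution and the limiting reflection matrix, while rotating $\mathbf e$. The limiting overlaps are therefore almost surely nonzero.

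The logarithm of the ratio of the two sides of Eq. (24) thus differs from $\ln(\tau_{\max}^{\rm out}/\tau_{\max}^{\rm in})$ by a quantity bounded in probability. For a long segment of length $l$, $\ln\tau_{\max}$ is asymptotically normal with mean $-l/\xi$ and variance $2l/\xi$ [3]. The logarithm of the ratio is then asymptotically normal with mean $(2x-L)/\xi$ and variance $2L/\xi$. With probability approaching one, all $N$ roots lie on the same side of the unit circle, and $n(x)/N$ tends to the right side of Eq. (23).

## 6. Conclusions

We have shown that the energy density of transmission eigenchannels in the DMPK model is governed by an equation of first order in the depth. Without time-reversal symmetry, its solution gives the average profile for all $\tau$, $N$ and $L$, with no fitted function. At perfect transmission, the sine profile of Ref. [13] is the first term of an expansion in $(L/\xi)^2$. In localized samples, the profile at any fixed $\tau$ contains the factor $\exp[x(L-x)/L\xi]$. This has the form of the inverse of the position-dependent diffusion coefficient of Tian, Cheung and Zhang [15], and Eq. (19) supplies its complete prefactor.

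In both symmetry classes, the average dwell time at perfect transmission is $\xi/[v_0\,p(1)]$. Given $\xi$ and $v_0$, it can therefore be obtained from transmission statistics at a single frequency. In long samples, the normalized average profile of this eigenchannel is a Gaussian of variance $L\xi/2$.

These results are exact for weak, isotropic disorder without absorption or edge reflection, as described by Eq. (2). With time-reversal symmetry, Eqs. (5), (20), (21) and (23) hold, but we have not obtained the counterpart of Eq. (9).
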